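\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Lusternik--Schnirelmann estimates for translated points]{Lusternik--Schnirelmann estimates for translated points on hypertight contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

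\begin{document}

\begin{abstract}
We prove multiplicity results for translated points on hypertight contact manifolds, for every supporting contact form and without any genericity assumption. A Lusternik--Schnirelmann bound holds on every such manifold if translated points are counted together with their time shifts. It holds for geometrically distinct points as soon as there is a loop of contactomorphisms whose orbits have infinite order, for instance a positive loop. This proves Sandon's conjecture, in its original and optimal form, for all contact forms on prequantisations of aspherical symplectic manifolds. We also obtain multiplicity results for invariant Reeb orbits and for non-contractible closed Reeb orbits.
\end{abstract}
\maketitle

\section{Introduction}

Translated points are the contact counterpart of Hamiltonian fixed points, and Floer theory is one of the main tools for finding them. Throughout, $(\Sigma,\xi)$ is a closed connected cooriented contact manifold of dimension $2n-1\geq3$, and $\mathcal C(\xi)$ is the set of contact forms that define $\xi$ with its coorientation. We call $(\Sigma,\xi)$ \textbf{hypertight} if some $\alpha_0\in\mathcal C(\xi)$ has no contractible closed Reeb orbit, multiple covers included.

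Fix $\alpha\in\mathcal C(\xi)$ with Reeb flow $\theta^t$. Let $\varphi$ belong to the identity component $\Cont_0(\Sigma,\xi)$ of the contactomorphism group. A point $x$ is a \textbf{translated point} of $\varphi$ with \textbf{time shift} $\eta\in\R$ if
\[
\varphi(x)=\theta^\eta(x)\quad\text{and}\quad(\varphi^*\alpha)_x=\alpha_x .
\]
We then call $(x,\eta)$ a \textbf{translated pair}. Writing $\varphi^*\alpha=e^g\alpha$, the pair is \textbf{nondegenerate} if $d(\theta^{-\eta}\varphi)_x$ fixes no nonzero vector of $\ker dg_x$.

Sandon \cite[Conjecture 1.2]{San} conjectured that for all $\alpha$ and $\varphi$ there are at least $\Crit(\Sigma)$ translated points, where $\Crit(\Sigma)$ is the least number of critical points of a function on $\Sigma$. This is false on the standard sphere \cite{Can}; see also \cite{HS}. It is true for the standard forms on real projective spaces and lens spaces \cite{San,GKPS,All1}, and there are related estimates for other distinguished forms \cite{Ter,All2}.

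For hypertight manifolds the following is known. If $\alpha$ itself has no contractible closed orbit, then Albers, Fuchs and Merry \cite{AFM} bound the number of translated points of a nondegenerate $\varphi$ by the sum of the $\Z_2$-Betti numbers. For such $\alpha$ the work of Albers and Hein \cite{AH} gives the $\Z_2$-cuplength bound for all $\varphi$. For arbitrary $\alpha$, Meiwes and Naef \cite[Theorem 1.3]{MN} prove that there is \emph{one} translated point, and they obtain the Betti number bound when both $\alpha$ and $\varphi$ are generic. Under an orderability hypothesis, Allais and Arlove \cite{AA} find two translated pairs for arbitrary $\alpha$ and $\varphi$.

In this paper we remove genericity. The difficulty is that Floer theory counts pairs, and a single point on a closed Reeb orbit belongs to infinitely many pairs.

Choose a contact isotopy $\hat\varphi=\{\varphi_t\}_{t\in[0,1]}$ from the identity to $\varphi$. A translated pair then has a \textbf{class} $\ell(x,\eta)\in\pi_1(\Sigma,x)$, given by following $t\mapsto\varphi_t(x)$ and then the Reeb flow for time $-\eta$. The pair is \textbf{contractible} if $\ell(x,\eta)=1$. Put
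\[
F_\eta=\{x\mid(x,\eta)\text{ is a contractible translated pair}\},\qquad
\Spec(\hat\varphi;\alpha)=\{\eta\mid F_\eta\neq\emptyset\}.
\]
All our results rest on the following statement.

\begin{thm}\label{thm:technical}
Let $(\Sigma,\xi)$ be hypertight, let $\alpha\in\mathcal C(\xi)$, and suppose that $\Spec(\hat\varphi;\alpha)$ is a finite set with elements $\eta_1,\dots,\eta_N$. Let $W_i\subset\Sigma$ be an open set containing $F_{\eta_i}$. Then there are a closed oriented manifold $Y$, a map $f:Y\to\Sigma$ of degree one, and an open cover $U_1,\dots,U_N$ of $Y$ such that each $f|_{U_i}$ is homotopic to a map into $W_i$. In particular $N\geq1$.
\end{thm}

The lower bound that it produces is a variant of Toomer's invariant \cite{Too}.

\begin{defn}
Let $e(\Sigma)$ be the least $k$ for which there are a closed oriented manifold $Y$, a map $f:Y\to\Sigma$ of degree one, and a cover of $Y$ by $k+1$ open sets on each of which $f$ is null-homotopic.
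\end{defn}

The number $e(\Sigma)$ is at least the cuplength of $\Sigma$ over any commutative ring. If $\Sigma$ is aspherical, then $e(\Sigma)+1=\Crit(\Sigma)=2n$. Both facts are recalled in Appendix \ref{app}.

\begin{thm}\label{thm:pairs}
Let $(\Sigma,\xi)$ be hypertight, $\alpha\in\mathcal C(\xi)$ and $\varphi\in\Cont_0(\Sigma,\xi)$. Then:
\begin{enumerate}
\item[i)] Either $\varphi$ has infinitely many translated points, or its contractible translated pairs have at least $e(\Sigma)+1$ different time shifts.
\item[ii)] If no translated point lies on a contractible closed Reeb orbit of $\alpha$, then $\varphi$ has at least $e(\Sigma)+1$ translated points.
\end{enumerate}
\end{thm}

Our main application removes the hypothesis on the Reeb orbits of $\alpha$. Let $Z(\xi)$ be the image of the evaluation homomorphism
\[
\pi_1(\Cont_0(\Sigma,\xi),\mathrm{id})\longrightarrow\pi_1(\Sigma,x).
\]
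It is a central subgroup, and so it is canonically independent of $x$.

\begin{thm}\label{thm:main}
Let $(\Sigma,\xi)$ be hypertight with $Z(\xi)$ infinite. For every $\alpha\in\mathcal C(\xi)$ and every $\varphi\in\Cont_0(\Sigma,\xi)$:
\begin{enumerate}
\item[i)] $\varphi$ has at least $e(\Sigma)+1$ translated points.
\item[ii)] If all translated pairs are nondegenerate, then $\varphi$ has at least $\sum_j\dim H_j(\Sigma;\Z_2)$ translated points.
\item[iii)] If $Z(\xi)$ is not virtually cyclic, then $\varphi$ has infinitely many translated points.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex}
The group $Z(\xi)$ is infinite for every hypertight manifold with a positive loop of contactomorphisms, in particular for those with a periodic Reeb flow. Indeed, the iterates of the loop are positive, so their orbits are non-contractible by \cite[Theorem 1.7]{MN}.

Let $p:\Sigma\to B$ be a \textbf{prequantisation} of a closed symplectic manifold $(B,\omega_B)$, that is, a principal circle bundle with a connection form $\alpha_0$ such that $d\alpha_0=p^*\omega_B$. If $\omega_B$ vanishes on $\pi_2(B)$, then the fibre has infinite order in $\pi_1(\Sigma)$, and Theorem \ref{thm:main} applies. If $B$ is aspherical, then so is $\Sigma$, and we speak of an \textbf{aspherical prequantisation}. The base may be a torus, a surface of positive genus, or a product of such.

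Part iii) applies to the structures $\ker(\cos(2\pi kz)\,dx+\sin(2\pi kz)\,dy)$ on the three-torus, which are invariant under translations in $x$ and $y$.
\end{ex}

\begin{cor}\label{cor:sandon}
Let $(\Sigma,\xi)$ be hypertight and aspherical; in dimension three asphericity is automatic. If $Z(\xi)$ is infinite, then Sandon's conjecture holds for every $\alpha\in\mathcal C(\xi)$. Without this assumption it holds for every $\alpha$ that has no contractible closed Reeb orbit.

On an aspherical prequantisation, the minimum over all $(\alpha,\varphi)$ of the number of translated points is exactly $2n$.
\end{cor}

\begin{rem}
One would like Theorem \ref{thm:main} i) on every hypertight manifold. We neither prove nor disprove this. The remaining case is that $Z(\xi)$ is finite and some translated point lies on a contractible closed orbit; there we only have Theorem \ref{thm:pairs} i). For non-aspherical $\Sigma$ we also do not claim that $e(\Sigma)+1$ equals $\Crit(\Sigma)$.
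\end{rem}

Our next application concerns strict contactomorphisms, those with $\varphi^*\alpha=\alpha$. A Reeb orbit $\gamma$ is \textbf{$\varphi$-invariant} if $\varphi(\gamma(t))=\gamma(t+\tau)$ for some $\tau\neq0$ and all $t$. Mazzucchelli \cite[Conjecture 1.2]{Maz} conjectured that such an orbit always exists. On a hypertight manifold, \cite[Corollary 1.6]{MN} gives one orbit that is either invariant or pointwise fixed.

\begin{thm}\label{thm:invariant}
Let $(\Sigma,\xi)$ be hypertight with $Z(\xi)$ infinite, let $\alpha\in\mathcal C(\xi)$, and let $\varphi\in\Cont_0(\Sigma,\xi)$ be strict. Then there are at least $\frac12(e(\Sigma)+1)$ geometrically distinct $\varphi$-invariant Reeb orbits. On an aspherical prequantisation there are at least $2n-1$, and this is optimal.
\end{thm}

Finally, a positive loop on a hypertight manifold gives one non-contractible closed orbit by \cite[Theorem 1.7]{MN}. We obtain several. Other multiplicity results on prequantisations, under index or pinching assumptions on the form, are in \cite{GGM,AGH}.

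\begin{thm}\label{thm:closed}
Let $(\Sigma,\xi)$ be hypertight and let $u\in Z(\xi)$ have infinite order. Every $\alpha\in\mathcal C(\xi)$ has at least $\frac12(e(\Sigma)+1)$ geometrically distinct closed Reeb orbits with a positive or negative iterate in the class $u$. On an aspherical prequantisation, every $\alpha$ has at least $2n-1$ simple closed orbits that are freely homotopic to the fibre up to orientation.
\end{thm}

\begin{rem}
Several ingredients are taken from earlier work. The degree argument goes back to Floer \cite{Flo} and Hofer \cite{Hof88}; our moduli space is close to the one in \cite{AH}. Rudyak and Oprea \cite{RO} used category weight to pass from cuplength to the critical number in the Arnold conjecture. Detecting leafwise intersections by composing with a Hamiltonian that depends on the level of a hypersurface is an idea of Hofer \cite{Hof90}, developed by Ginzburg \cite{Gin}. Compactness at the concave end by means of $\alpha_0$, and the use of loops to reach non-contractible classes, come from \cite{AFM,MN}.

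What we add is a comparison of $\alpha$ with $\alpha_0$ in a single almost monotone homotopy, and the observation that a suitable loop separates translated \emph{points}. We do not use Rabinowitz Floer homology, except that Theorem \ref{thm:main} ii) and the first statement of Example \ref{ex} quote \cite{MN}.
\end{rem}

\section{The action functional}\label{sec:functional}

In Sections \ref{sec:functional} and \ref{sec:degree} we work under the hypotheses of Theorem \ref{thm:technical}.

Let $M=\Sigma\times(0,\infty)$ with projection $\pr:M\to\Sigma$, Liouville form $\lambda=r\alpha$ and symplectic form $\omega=d\lambda$. Fix $\alpha_0\in\mathcal C(\xi)$ without contractible closed Reeb orbits. Define $r_0:M\to(0,\infty)$ by $\lambda=r_0\alpha_0$, and put $\Sigma_0=\{r_0=1\}$.

Our sign convention is $\iota_{X_H}\omega=-dH$. Thus $r$ generates the Reeb flow of $\alpha$, and $r_0$ generates the flow of the Reeb field $R_0$ of $\alpha_0$. For $H:S^1\times M\to\R$, where $S^1=\R/\Z$, the action of a loop $z$ is
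\[
\A_H(z)=\int_0^1H_t(z(t))\,dt-\int_{S^1}z^*\lambda .
\]

Call a compactly supported smooth function $b:(0,\infty)\to[0,1]$ a \textbf{bump} if $b(1)=1$, $b''(1)<0$, and $b'(r)\neq0$ whenever $r\neq1$ and $b(r)>0$. We choose three bumps in turn:
\begin{itemize}
\item any bump $b^-$;
\item a bump $b$ such that $b(r)\geq\frac78$ on the support of $b^-(r_0)$;
\item a bump $b^+\geq b^-$, equal to $b^-$ near $1$, such that $b^+(r_0)\geq\frac78$ on the support of $b(r)$.
\end{itemize}
As functions on $M$ they satisfy
\begin{equation}\label{eq:bumps}
b^-(r_0)-b(r)\leq\tfrac18,\qquad b(r)-b^+(r_0)\leq\tfrac18,\qquad b^-(r_0)\leq b^+(r_0).
\end{equation}
Let $I$ be the support of $b$.

Reparametrise $\hat\varphi$ so that its contact Hamiltonian $l_t$ with respect to $\alpha$ is supported in $t\in(0,\frac12)$. Write $\varphi_t^*\alpha=e^{g_t}\alpha$. The Hamiltonian $L_t=rl_t$ generates the isotopy
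\[
(x,r)\mapsto(\varphi_t(x),re^{-g_t(x)})
\]
and satisfies $\lambda(X_{L_t})=L_t$. Let $K_t$ be the product of $L_t$ with a compactly supported function of $r$ that equals $1$ near all trajectories starting in $\Sigma\times I$. Put
\[
D=\int_0^1\big(\max|K_t|+\max|\lambda(X_{K_t})|\big)\,dt .
\]
Choose a smooth function $\chi\geq0$ on $S^1$ with support in $(\frac12,1)$ and integral $1$. For a constant $C>8D$ define
\[
H^\pm_t=C\chi(t)\,b^\pm(r_0),\qquad G_t=K_t+C\chi(t)\,b(r).
\]

\begin{lem}\label{lem:ends}
The contractible $1$-periodic orbits of $H^\pm$ are the constant loops in $\Sigma_0$, of action $C$, and some constant loops of action $0$. The family $\Sigma_0$ is Morse--Bott.
\end{lem}

\begin{proof}
An orbit stays in a level of $r_0$ and follows $R_0$ for time $C(b^\pm)'(r_0)$. If it is contractible, this time is zero by the choice of $\alpha_0$. So $r_0=1$ or $b^\pm(r_0)=0$.

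At a point of $\Sigma_0$ the linearised equation is
\[
\dot\zeta=C\chi(t)\,(b^\pm)''(1)\,dr_0(\zeta)\,R_0 .
\]
Its periodic solutions are exactly the constant vectors tangent to $\Sigma_0$.
\end{proof}

\begin{lem}\label{lem:orbits}
For $C$ large there are pairwise distinct numbers $c_1,\dots,c_N$ with the following property. If $z$ is a contractible $1$-periodic orbit of $G$ and $\A_G(z)\geq C/2$, then for some $i$ we have $\A_G(z)=c_i$ and $\pr(z(0))\in F_{\eta_i}$.
\end{lem}

\begin{proof}
Write $z(0)=(x,r)$. The radial coordinate of $z$ is constant on $[\frac12,1]$, where it equals $r$. If $r\notin I$, only the first half of $z$ contributes to the action, and $\A_G(z)\leq D<C/2$. Hence $r\in I$.

It follows that $z(\frac12)=(\varphi(x),re^{-g_1(x)})$. Therefore $g_1(x)=0$ and $\varphi(x)=\theta^\eta(x)$, where $\eta=-Cb'(r)$. The loop $\pr\circ z$ represents $\ell(x,\eta)$, so $\eta=\eta_i$ and $x\in F_{\eta_i}$ for some $i$. Since $\lambda(X_{L_t})=L_t$, the first half of $z$ has action zero. Thus
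\begin{equation}\label{eq:action}
\A_G(z)=C\big(b(r)-rb'(r)\big)=Cb(r)+r\eta_i .
\end{equation}

The numbers $r$ and $\eta_i$ are bounded independently of $C$. For $C$ large, \eqref{eq:action} and $\A_G(z)\geq C/2$ therefore force $b(r)\geq\frac18$. Fix an open interval $I_1\ni1$ on which $b''<0$. On the compact set $\{b\geq\frac18\}\setminus I_1$ the function $|b'|$ is bounded away from zero, whereas $|b'(r)|=|\eta_i|/C$. So $r\in I_1$ for $C$ large.

For $C$ large there is a unique $r_i\in I_1$ with $Cb'(r_i)=-\eta_i$. Put $c_i=C(b(r_i)-r_ib'(r_i))$. These numbers are distinct, because $(b-rb')'=-rb''>0$ on $I_1$.
\end{proof}

We fix such a $C$ from now on.

Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$. For $\sigma\geq0$ put
\begin{align*}
G^\sigma&=(1-\beta(\sigma))H^-+\beta(\sigma)G,\\
P^\sigma_s&=H^++\beta(s+\sigma+1)(G^\sigma-H^+)+\beta(s-\sigma)(H^--G^\sigma).
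\end{align*}
The homotopy $P^\sigma_s$ equals $H^+$ for $s\leq-\sigma-1$ and $H^-$ for $s\geq\sigma+1$. If $\sigma\geq1$, it equals $G$ for $|s|\leq\sigma$. For $\sigma=0$ it is nonincreasing in $s$, and independent of $s$ near $\Sigma_0$.

Fix a dilation-invariant, $\omega$-compatible almost complex structure $J$ on $M$ with $J\xi=\xi$ and $J(r_0\partial_{r_0})=R_0$, using the splitting of $TM$ given by $(\pr,r_0)$. Then $\lambda\circ J=dr_0$. We write $|\cdot|$ for the norm of $\omega(\cdot,J\cdot)$, and $|\cdot|_0$ for the norm of the complete, dilation-invariant metric $r_0^{-1}\omega(\cdot,J\cdot)$. We study the Floer equation
\begin{equation}\label{eq:floer}
\partial_su+J\big(\partial_tu-X_{P^\sigma_{s,t}}(u)\big)=0,\qquad u:\R\times S^1\to M,
\end{equation}
for maps that converge to points of $\Sigma_0$ as $s\to\pm\infty$.

We use two standard facts of Morse--Bott Floer theory; see \cite{Poz,Sch,AH}. They apply by Lemma \ref{lem:ends}, for all sufficiently small $\nu>0$.
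\begin{enumerate}
\item[(MB1)] Consider the Hilbert manifold of maps that converge to points of $\Sigma_0$ in the $W^{2,2}$-norm with weight $e^{\nu|s|}$. The left side of \eqref{eq:floer} is a smooth Fredholm section of the bundle of weighted $W^{1,2}$-vector fields over this manifold.
\item[(MB2)] The constant loops in $\Sigma_0$ have a $C^\infty$-neighbourhood with the following property. Every finite energy Floer half-cylinder of $H^\pm$ whose loops stay in this neighbourhood converges to a point of $\Sigma_0$, with all derivatives, at the rate $e^{-2\nu|s|}$ and with uniform constants.
\end{enumerate}

Let $\B$ be the connected component of this Hilbert manifold that contains the constant maps. Let $\M$ be the set of $(\sigma,u)\in[0,\infty)\times\B$ that solve \eqref{eq:floer}, and let $\M_\sigma\subset\B$ be its slice over $\sigma$. For $(\sigma,u)\in\M$ set
\[
a(s)=\A_{P^\sigma_s}(u(s,\cdot)),\qquad E(u)=\int_{\R\times S^1}|\partial_su|^2\,ds\,dt .
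\]

\begin{lem}\label{lem:energy}
Every $(\sigma,u)\in\M$ satisfies $E(u)\leq C/2$, and $C/2\leq a(s)\leq3C/2$ for all $s$. The slice $\M_0$ consists of the constant maps into $\Sigma_0$.
\end{lem}

\begin{proof}
We have $a(\pm\infty)=C$ and
\begin{equation}\label{eq:decrease}
a'(s)=-\int_0^1|\partial_su|^2\,dt+\int_0^1(\partial_sP^\sigma_{s,t})(u)\,dt .
\end{equation}
By \eqref{eq:bumps}, both $G^\sigma_t-H^+_t$ and $H^-_t-G^\sigma_t$ are at most $\max|K_t|+\frac C8\chi(t)$. The last term in \eqref{eq:decrease} is therefore at most
\[
\big(\beta'(s+\sigma+1)+\beta'(s-\sigma)\big)\,\frac C4 .
\]
Integration over $\R$, over $[s,\infty)$ and over $(-\infty,s]$ gives the three estimates.

For $\sigma=0$ the last term in \eqref{eq:decrease} is nonpositive. So $E(u)=0$, and $u$ is constant. Conversely, constant maps into $\Sigma_0$ are solutions.
\end{proof}

\subsection{Compactness}

The analytic input at the concave end is Hofer's theorem \cite[Theorem 31]{Hof93}. Let $v:\C\to M$ be a nonconstant $J$-holomorphic map such that
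\[
\sup_m\int_\C v^*d(m(r_0)\alpha_0)<\infty,
\]
where $m$ ranges over the smooth nondecreasing functions $(0,\infty)\to[0,1]$. Then the images under $\pr\circ v$ of some sequence of large circles converge to a closed Reeb orbit of $\alpha_0$. That orbit is contractible, so in our situation no such $v$ exists.

\begin{prop}\label{prop:bounds}
The maps $u$ with $(\sigma,u)\in\M$ take values in a fixed compact subset of $M$. All their derivatives are bounded uniformly in $(\sigma,u)$.
\end{prop}

\begin{proof}
Choose $0<\delta<1$ such that all $P^\sigma_{s,t}$ vanish outside $\{\delta<r_0<1/\delta\}$. Wherever a map $u$ is $J$-holomorphic, the identity $\lambda\circ J=dr_0$ gives
\begin{equation}\label{eq:subharmonic}
\Delta(r_0\circ u)=|\partial_su|^2 .
\end{equation}
Since both ends of $u$ converge to $\Sigma_0$, the maximum principle shows that $r_0\circ u\leq1/\delta$.

Next we bound $|du|_0$. Suppose that $\Lambda_k=\max|du_k|_0\to\infty$ along a sequence in $\M$, and let $z_k$ be a point where the maximum is attained. Put $\varepsilon_k=r_0(u_k(z_k))$. Define $v_k:\C\to M$ as the map $z\mapsto u_k(z_k+z/\Lambda_k)$ followed by the dilation by $1/\varepsilon_k$. Then
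\[
v_k(0)\in\Sigma_0,\qquad|dv_k|_0\leq1=|dv_k(0)|_0 .
\]
The Hamiltonian term in the equation for $v_k$ is $O(1/\Lambda_k)$, together with its first derivatives. By elliptic regularity a subsequence converges in $C^1_{\mathrm{loc}}$ to a nonconstant $J$-holomorphic plane $v$.

If $\varepsilon_k$ is bounded away from zero along a further subsequence, then $r_0\circ v$ is bounded above. By \eqref{eq:subharmonic} it is subharmonic on $\C$, hence constant. Then \eqref{eq:subharmonic} shows that $v$ is constant, a contradiction.

So $\varepsilon_k\to0$. Choose a regular value $\delta_k\in(\delta/2,\delta)$ of $r_0\circ u_k$. The set $S_k=\{r_0\circ u_k\leq\delta_k\}$ is a compact surface with boundary, and $u_k$ is holomorphic on it. For every $m$ as above, the form $u_k^*d(m(r_0)\alpha_0)$ is nonnegative on $S_k$. By Stokes' theorem and Lemma \ref{lem:energy},
\[
\int_{S_k}u_k^*d(m(r_0)\alpha_0)=\frac{m(\delta_k)}{\delta_k}\int_{S_k}u_k^*\omega\leq\frac C\delta .
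\]
For fixed $\rho$ and large $k$, the disc of radius $\rho/\Lambda_k$ about $z_k$ is embedded in $S_k$. The set of test functions $m$ is invariant under dilations. Hence $v$ satisfies the same bound, which contradicts Hofer's theorem.

We conclude that $|du|_0\leq\Lambda$ for a constant $\Lambda$. Suppose that $r_0(u(s,t))=\varepsilon$ at some point, with $\varepsilon e^\Lambda<\delta$. Then the whole loop $u(s,\cdot)$ lies in $\{r_0\leq\varepsilon e^\Lambda\}$, where the Hamiltonian vanishes. Therefore
\[
C/2\leq a(s)\leq\varepsilon e^\Lambda\Lambda .
\]
This bounds $r_0\circ u$ from below. The bounds on higher derivatives follow by elliptic bootstrapping.
\end{proof}

\begin{prop}\label{prop:compact}
For every $\sigma_0$, the set $\M\cap([0,\sigma_0]\times\B)$ is compact.
\end{prop}

\begin{proof}
Let $(\sigma_k,u_k)$ be a sequence in this set, and let $s_k\to+\infty$ or $s_k\to-\infty$. By Proposition \ref{prop:bounds}, a subsequence of $u_k(\cdot+s_k,\cdot)$ converges in $C^\infty_{\mathrm{loc}}$ to a Floer cylinder $v$ of $H^-$ or of $H^+$. It has finite energy, and its loops are contractible with action in $[C/2,3C/2]$.

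Along suitable sequences $s\to\pm\infty$ the loops $v(s,\cdot)$ converge to periodic orbits. By Lemma \ref{lem:ends} these orbits lie in $\Sigma_0$ and have action $C$. So $v$ has zero energy and is a constant map into $\Sigma_0$.

Consequently there is $s_*$ such that, for every element of our set, all loops $u(s,\cdot)$ with $|s|\geq s_*$ lie in the neighbourhood of (MB2). The resulting uniform exponential decay upgrades $C^\infty_{\mathrm{loc}}$-convergence to convergence in $\B$.
\end{proof}

\section{A map of degree one}\label{sec:degree}

Define $\ev:\B\to\Sigma$ by $\ev(u)=\pr(u(0,0))$. We first show that every slice $\M_\sigma$ can be approximated by manifolds on which $\ev$ has degree one. We then cover a slice with large $\sigma$ by $N$ open sets.

\subsection{The cobordism}

\begin{prop}\label{prop:degree}
Let $\sigma_0>0$, and let $\mathcal U\subset\B$ be an open set containing $\M_{\sigma_0}$. Then there are a closed oriented manifold $Y$ and a continuous map $\iota:Y\to\mathcal U$ such that $\ev\circ\iota$ has degree one.
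\end{prop}

\begin{proof}
Let $\mathcal S(\sigma,u)$ be the section of (MB1), and let $D_{\sigma,u}$ be its linearisation in $u$.

At a point $x\in\M_0=\Sigma_0$ we have $D_{0,x}=\partial_s+A$. Here $A$ is a self-adjoint operator that does not depend on $s$, and $\ker A=T_x\Sigma_0$ by Lemma \ref{lem:ends}. Expanding in eigenfunctions of $A$ shows that $D_{0,x}$ is onto with kernel $T_x\Sigma_0$. Since $\B$ is connected, the index is $2n-1$ everywhere.

The determinant line of the family $D_{\sigma,u}$ is orientable, by the usual deformation argument \cite{FH}. Indeed, the frame $(r_0\partial_{r_0},R_0)$ splits $TM$ as a complex bundle $\underline\C\oplus\xi$. The domain of $D_{\sigma,u}$ is the sum of the exponentially decaying sections and the oriented space $T_{u(-\infty)}\Sigma_0\oplus T_{u(+\infty)}\Sigma_0$. The asymptotic operators respect the splitting. They equal $J\partial_t$ on $\xi$, and on $\underline\C$ they do not depend on the limit point. On the decaying sections, linear interpolation with fixed asymptotic operators thus deforms the family, through Fredholm operators, to a direct sum. One summand is a complex linear operator on $u^*\xi$, and the other is a fixed operator on $\underline\C$. Both have orientable determinant lines.

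By Proposition \ref{prop:compact}, the zero set $\mathcal Z$ of $\mathcal S$ over $[0,\sigma_0]\times\B$ is compact. The operator $D_{\sigma,u}$ is onto at all zeros with $\sigma$ small. So we can choose smooth sections $e_1,\dots,e_q$ that vanish for $\sigma$ near $0$ and span the cokernel of $D_{\sigma,u}$ at every point of $\mathcal Z$. Near $\mathcal Z\times\{0\}$, the set
\[
\mathcal N=\Big\{(\sigma,u,w)\in[0,\sigma_0]\times\B\times\R^q\ \Big|\ \mathcal S(\sigma,u)+\sum_jw_je_j(\sigma,u)=0\Big\}
\]
is an oriented manifold of dimension $2n+q$, with boundary over $\sigma=0$ and $\sigma=\sigma_0$.

Choose a compact neighbourhood $\mathcal K$ of $\mathcal Z\times\{0\}$ in this manifold, so small that its part over $\sigma_0$ projects into $\mathcal U$. The topological frontier of $\mathcal K$ is compact and does not meet $\{w=0\}$. Let $w$ be a sufficiently small regular value of the projection to $\R^q$ and of its restriction to the boundary. The fibre over $w$ in $\mathcal K$ is then a compact oriented cobordism from $\M_0$ to a closed manifold $Y$, and $Y$ maps into $\mathcal U$.

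The map $\ev$ is defined on the whole cobordism and restricts to a diffeomorphism $\M_0\to\Sigma$. It therefore has degree one on $Y$, for the appropriate orientation.
\end{proof}

\subsection{The open cover}

Let $(\sigma,u)\in\M$ with $\sigma>1$. On $[-\sigma,\sigma]$ the function $a(s)=\A_G(u(s,\cdot))$ is nonincreasing by \eqref{eq:decrease}. For $\varepsilon>0$ put
\[
T_i(u)=\big\{s\in(-\sigma+1,\sigma-1)\ \big|\ a(s-1)<c_i+\varepsilon,\ \ a(s+1)>c_i-\varepsilon\big\}.
\]
By monotonicity this set is an open interval, possibly empty.

\begin{lem}\label{lem:intervals}
There are $\varepsilon>0$ and $\sigma_0>1$ such that every $u\in\M_{\sigma_0}$ satisfies:
\begin{enumerate}
\item[i)] if $s\in T_i(u)$, then $\pr(u(s,0))\in W_i$;
\item[ii)] $T_i(u)\neq\emptyset$ for at least one $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider any sequence $(\sigma_k,u_k)\in\M$ with $\sigma_k>1$, and times $|s_k|<\sigma_k-1$ such that
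\begin{equation}\label{eq:small}
a_k(s_k-1)-a_k(s_k+1)\to0 .
\end{equation}
The left side is the energy of $u_k$ on $[s_k-1,s_k+1]\times S^1$. By Proposition \ref{prop:bounds}, a subsequence of the shifted maps converges smoothly on $[-1,1]\times S^1$ to an $s$-independent solution. This limit is a contractible periodic orbit of $G$ with action at least $C/2$. By Lemma \ref{lem:orbits} there is $j$ such that, along the subsequence,
\begin{equation}\label{eq:limit}
a_k(s_k\pm1)\to c_j\qquad\text{and}\qquad\lim_k\pr(u_k(s_k,0))\in F_{\eta_j}.
\end{equation}

Suppose that no $\varepsilon$ makes i) true for all $\sigma>1$ at once. Then for some fixed $i$ there is a sequence with $a_k(s_k\pm1)\to c_i$ and $\pr(u_k(s_k,0))\notin W_i$. The numbers $c_j$ are distinct, so \eqref{eq:limit} holds with $j=i$. This is a contradiction. We fix $\varepsilon$ such that i) holds for all $\sigma>1$.

Suppose that ii) fails for a sequence $(\sigma_k,u_k)$ with $\sigma_k\to\infty$. Since $E(u_k)\leq C/2$, we can choose $s_k$ so that \eqref{eq:small} holds. Then \eqref{eq:limit} gives $s_k\in T_j(u_k)$ for large $k$ in the subsequence, again a contradiction.
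\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Take $\varepsilon$ and $\sigma_0$ from Lemma \ref{lem:intervals}. For fixed $s$, the condition $s\in T_i(u)$ is open in $u$. So the sets
\[
V_i=\{u\in\M_{\sigma_0}\mid T_i(u)\neq\emptyset\}
\]
form an open cover of the compact metrisable space $\M_{\sigma_0}$. As each $T_i(u)$ is convex, a partition of unity gives continuous functions $s_i:V_i\to\R$ with $s_i(u)\in T_i(u)$.

Choose compact sets $V_i'\subset V_i$ that still cover $\M_{\sigma_0}$. Extend $s_i|_{V_i'}$ to a continuous function $\tilde s_i$ on $\B$ by Tietze's theorem. The set
\[
\mathcal U_i=\{u\in\B\mid\pr(u(\tilde s_i(u),0))\in W_i\}
\]
is open, and it contains $V_i'$ by Lemma \ref{lem:intervals} i). On $\mathcal U_i$ the homotopy
\[
(\tau,u)\mapsto\pr(u(\tau\tilde s_i(u),0)),\qquad\tau\in[0,1],
\]
joins $\ev$ to a map into $W_i$.

Apply Proposition \ref{prop:degree} to $\mathcal U=\bigcup_i\mathcal U_i$, and put $f=\ev\circ\iota$ and $U_i=\iota^{-1}(\mathcal U_i)$. A manifold with a map of degree one is nonempty, so $N\geq1$.
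\end{proof}

\section{Applications}

We keep $(\Sigma,\xi)$ hypertight and fix $\alpha$ and $\hat\varphi$. Two elementary observations describe the classes of translated pairs.

\begin{lem}\label{lem:loop}
For every $u\in Z(\xi)$ there is a contact isotopy from the identity to $\varphi$ whose contractible pairs are exactly the pairs with $\ell(x,\eta)=u$. In particular, Theorem \ref{thm:technical} applies to the pairs of class $u$, and there is at least one such pair.
\end{lem}

\begin{proof}
Choose a loop of contactomorphisms that represents $u$. Run it backwards, and then run $\hat\varphi$. This changes $\ell(x,\eta)$ to $u^{-1}\ell(x,\eta)$.
\end{proof}

\begin{lem}\label{lem:classes}
Let $(x,\eta)$ be a translated pair. If $x$ is not periodic under the Reeb flow, then $\eta$ is its only time shift. If $x$ has minimal period $T$ and its simple orbit has class $\gamma\in\pi_1(\Sigma,x)$, then its time shifts are the numbers $\eta+jT$ with $j\in\Z$, and
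\[
\ell(x,\eta+jT)=\ell(x,\eta)\,\gamma^{-j}.
\]
Hence, if $x$ lies on a closed orbit of infinite order, its pairs have pairwise distinct classes. Otherwise its pairs have only finitely many classes.
\end{lem}

\begin{proof}
Two time shifts of $x$ differ by a period of $x$. The formula follows from the definition of $\ell$.
\end{proof}

\subsection{Counting translated points}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Assume that there are finitely many translated points. If $\Spec(\hat\varphi;\alpha)$ is infinite, then i) holds. Otherwise let $W_i$ be a disjoint union of small balls around the points of $F_{\eta_i}$. The inclusion $W_i\to\Sigma$ is null-homotopic because $\Sigma$ is connected. Theorem \ref{thm:technical} now gives $N\geq e(\Sigma)+1$, which proves i).

Under the hypothesis of ii), Lemma \ref{lem:classes} shows that each translated point belongs to at most one contractible pair. So ii) follows from i).
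\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the set $F$ of translated points is finite. Let $F'\subset F$ consist of the points that do not lie on a closed orbit of infinite order. By Lemma \ref{lem:classes}, the pairs $(x,\eta)$ with $x\in F'$ have only finitely many classes. Since $Z(\xi)$ is infinite, some $u\in Z(\xi)$ is not among them.

A point of $F'$ belongs to no pair of class $u$, and a point of $F\setminus F'$ belongs to at most one. Therefore
\begin{equation}\label{eq:count}
\#F\geq\#\{\text{translated pairs of class }u\}.
\end{equation}
By Lemma \ref{lem:loop}, the pairs of class $u$ are the contractible pairs of another isotopy $\hat\psi$ that ends at $\varphi$. Theorem \ref{thm:pairs} i), applied to $\hat\psi$, and \eqref{eq:count} prove i).

For ii) we use \cite[Theorem 1.1 and Lemma 5.3]{MN}. These results state that, for any $\alpha\in\mathcal C(\xi)$ and any isotopy whose contractible pairs are nondegenerate, those pairs generate a chain complex over $\Z_2$ with homology isomorphic to $H_*(\Sigma;\Z_2)$. Nondegeneracy of a pair does not depend on the isotopy. Applying this to $\hat\psi$ and using \eqref{eq:count} proves ii).

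For iii), every element of $Z(\xi)$ is the class of some pair by Lemma \ref{lem:loop}. By Lemma \ref{lem:classes}, the elements of $Z(\xi)$ that come from a given $x\in F$ form either the empty set or a coset of a cyclic subgroup of $Z(\xi)$. So $Z(\xi)$ is a finite union of cosets of cyclic subgroups. By Neumann's lemma \cite{Neu}, if a group is a finite union of cosets of subgroups, then one of the subgroups has finite index. Thus $Z(\xi)$ is virtually cyclic whenever $F$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sandon}]
A hypertight three-manifold has $\pi_2=0$ by \cite{Hof93}. Its fundamental group is infinite, since $\alpha_0$ has a closed orbit by \cite{Tau} and no iterate of this orbit is contractible. So it is aspherical. The lower bounds follow from Theorems \ref{thm:main} i) and \ref{thm:pairs} ii) together with Lemma \ref{lem:e}.

It remains to show that $2n$ is attained on an aspherical prequantisation. We use the local model of \cite{San}, with $\alpha$ the connection form. Give $\Sigma\times\Sigma\times\R$ the contact form $\alpha^{(2)}-e^\vartheta\alpha^{(1)}$, where $\alpha^{(j)}$ is $\alpha$ on the $j$th factor and $\vartheta$ is the coordinate on $\R$. A neighbourhood of the Legendrian $\{(x,x,0)\}$ is strictly contactomorphic to a neighbourhood of the zero section in $J^1\Sigma$.

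Let $h$ be a function on $\Sigma$ with $2n$ critical points. For small $\varepsilon$, the $1$-jet of $\varepsilon h$ corresponds to the graph $\{(x,\varphi(x),g(x))\}$ of some $\varphi\in\Cont_0(\Sigma,\xi)$ close to the identity. Translated pairs with small time shift are the short Reeb chords between the two Legendrians, so they correspond to the critical points of $h$. The Reeb flow is a free circle action and $\varphi$ is close to the identity, so every translated point has a small time shift. Hence $\varphi$ has exactly $2n$ translated points.
\end{proof}

\subsection{Invariant Reeb orbits}

For a strict contactomorphism the translated points come in entire orbits. The next lemma converts Theorem \ref{thm:technical} into a count of orbits.

\begin{lem}\label{lem:circles}
Let $u\in Z(\xi)$. Suppose that the pairs of class $u$ have exactly $N<\infty$ time shifts, and that for each of these shifts the corresponding points form a finite union of closed Reeb orbits. Then $2N\geq e(\Sigma)+1$.

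If $\Sigma$ is an aspherical prequantisation, and each of these orbits has a nontrivial iterate in the subgroup generated by the fibre, then $N\geq2n-1$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:technical} by way of Lemma \ref{lem:loop}, taking for $W_i$ a disjoint union of tubular neighbourhoods of the orbits. Let $f_i:U_i\to W_i$ be a map homotopic to $f|_{U_i}$. Each $W_i$ is the union of two open sets whose inclusions into $\Sigma$ are null-homotopic. Their preimages under the maps $f_i$ give a cover of $Y$ by $2N$ open sets on which $f$ is null-homotopic. This proves the first claim.

In the second situation $\pi_1(B)$ is torsion-free, so the orbits project to contractible loops in $B$. Hence $p|_{W_i}$ is null-homotopic, and so is $p\circ f|_{U_i}$. Lemma \ref{lem:base} gives $N\geq2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
A strict contactomorphism commutes with the Reeb flow. So if $(x,\eta)$ is a translated pair, then so is $(\theta^t(x),\eta)$ for every $t$, and the two pairs have the same free homotopy class. If $\eta\neq0$, the orbit of $x$ is $\varphi$-invariant.

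Suppose that the number $m$ of invariant orbits is finite. Let $Z'=Z(\xi)$ in the general case, and let $Z'$ be the subgroup generated by the fibre in the case of an aspherical prequantisation.

The pairs with $\eta=0$ form a compact set on which the free homotopy class is locally constant. They therefore realise only finitely many elements of $Z'$. Remove these elements from $Z'$. Remove also all elements realised by an invariant orbit that realises only finitely many elements of $Z'$. Since $Z'$ is infinite, some element $u$ remains.

Every pair of class $u$ lies on an invariant orbit that realises infinitely many elements of $Z'$. By Lemma \ref{lem:classes} such an orbit is closed, has a nontrivial iterate in $Z'$, and has exactly one time shift of class $u$. So Lemma \ref{lem:circles} applies with $N\leq m$, and both lower bounds follow.

For optimality, take a $C^2$-small function on $B$ with at most $\dim B+1=2n-1$ critical points \cite{Tak}. The fixed points of its Hamiltonian time-one map are its critical points. This map lifts to a contactomorphism that preserves the connection form, and the invariant orbits of the lift are the fibres over the fixed points.
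\end{proof}

\subsection{Non-contractible Reeb orbits}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\hat\varphi$ be the constant isotopy. The pairs of class $u$ lie exactly on the closed orbits that have a positive or negative iterate in the class $u$. Such an orbit has infinite order, because $u$ does. By Lemma \ref{lem:classes} it contributes exactly one time shift. If the number $m$ of these orbits is finite, then Lemma \ref{lem:circles} applies with $N\leq m$.

On an aspherical prequantisation let $u$ be the class of the fibre. The same argument gives $m\geq2n-1$. If a simple orbit satisfies $\gamma^j=u$, then $p_*\gamma$ has finite order and so is trivial. Thus $\gamma$ is a power of $u$, which forces $j=\pm1$.
\end{proof}

\appendix

\section{Topological estimates}\label{app}

The arguments below are standard; compare \cite{RO}. We use two facts.

\begin{enumerate}
\item[(T1)] A map $f:Y\to\Sigma$ of degree one is injective on cohomology with any local coefficients. This follows from the identity $f_*(f^*a\cap[Y])=a\cap[\Sigma]$ and Poincar\'e duality.
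\item[(T2)] Let $X$ be an aspherical complex, and let $h:Y\to X$ be null-homotopic on each of $N$ open sets that cover $Y$. Then $h^*$ vanishes in degrees $\geq N$, for any local coefficients. Indeed, the pullback of the universal cover of $X$ is trivial over each of the $N$ sets. A partition of unity gives an equivariant map from this pullback to the $N$-fold join of $\pi_1(X)$. So $h$ factors up to homotopy through the quotient of that join, which is a complex of dimension $N-1$.
\end{enumerate}

\begin{lem}\label{lem:e}
The cuplength of $\Sigma$ over any commutative ring is at most $e(\Sigma)$, and
\[
e(\Sigma)+1\leq\Crit(\Sigma)\leq2n .
\]
If $\Sigma$ is aspherical, both displayed inequalities are equalities.
\end{lem}

\begin{proof}
Let $f$ have degree one and be null-homotopic on each of $k+1$ open sets that cover $Y$. Then $f^*$ kills every product of $k+1$ classes of positive degree. By (T1) these products vanish, which proves the first statement.

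Taking $f=\mathrm{id}$ shows that $e(\Sigma)$ is at most the Lusternik--Schnirelmann category of $\Sigma$. Hence $e(\Sigma)+1\leq\Crit(\Sigma)$. The bound $\Crit(\Sigma)\leq\dim\Sigma+1$ is in \cite{Tak}. If $\Sigma$ is aspherical, apply (T1) and (T2) to a generator of $H^{2n-1}(\Sigma;\Z)$. This gives $k+1\geq2n$.
\end{proof}

\begin{lem}\label{lem:base}
Let $p:\Sigma\to B$ be an aspherical prequantisation, and let $f:Y\to\Sigma$ have degree one. If $p\circ f$ is null-homotopic on each of $N$ open sets that cover $Y$, then $N\geq2n-1$.
\end{lem}

\begin{proof}
Use coefficients in $A=\Z[\pi_1(B)]$. Poincar\'e duality gives $H^j(B;A)\cong H_{2n-2-j}(\widetilde B;\Z)$, where $\widetilde B$ is the contractible universal cover. So $H^{2n-2}(B;A)\cong\Z$ and $H^{2n-4}(B;A)=0$. By the Gysin sequence, $p^*$ is injective in degree $2n-2$. By (T1), the map $(p\circ f)^*$ is nonzero in that degree. Now (T2) gives $N\geq2n-1$.
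\end{proof}

\end{document}
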